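\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Pois}{Pois}

\title{Strong stationarity at the hitting time for conjugacy class walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

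\begin{document}

\begin{abstract}
We determine the separation distance of the random walk on $\Sym_n$ generated by an arbitrary conjugacy class. After an absolute constant number of steps, it equals the probability that some card is still untouched, up to a polynomially small error which is uniform in the class. This gives separation cutoff, with its profile, for every class whose mixing time diverges; previously this was known only for transpositions. For nontrivial classes with at least $n^{1-b}$ fixed points, where $b>0$ is an absolute constant, we construct an exact strong stationary time which coincides, with high probability, with the first time at which every card has been touched. Both results come from a sharp lower bound on the probability of each individual permutation. Its proof needs no character estimates: a short initial part of the walk is used to merge the long cycles of the remaining part.
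\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the separation distance of the random walk on $\Sym_n$ whose steps are uniform on a conjugacy class. Let $\tau$ be the first time at which every card has been touched. We prove that the separation distance at time $t$ is asymptotically $\PP(\tau>t)$, uniformly over all classes, once $t$ exceeds an absolute constant. We also show that for classes with many fixed points, including $k$-cycles up to $k=n-n^{1-b}$, changing $\tau$ on an event of small probability turns it into an exact strong stationary time.

In total variation these walks have been studied extensively. Diaconis-Shahshahani \cite{DS} proved cutoff for transpositions. Cutoff was extended to $k$-cycles in \cite{BSZ,Hough}, to classes of support $o(n)$ in \cite{BS}, and to classes with a positive proportion of fixed points in \cite{OTT}. The limit profiles were found in \cite{Tey20,NOT,Tey26}. Jain-Sawhney \cite{JS} showed that the transposition walk is close to uniform at time $\tau$. Shang-Shen-Zeng-Zhang \cite{SSZZ} did the same for $k$-cycles with $k=o(n/(\log n)^4)$ or $1\le n-k=o(n^{1/2})$, and Jain-Nestoridi \cite{JN} treated star transpositions.

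Such results allow a small set of permutations to be missed altogether. Separation does not, and it is the distance that governs strong stationary times \cite{AD86,AD87}. Here much less is known. For transpositions, strong stationary times were given by Broder (see \cite{Dia}) and Matthews \cite{Mat}. Separation cutoff was proved by White \cite{White}, who had found a gap in an earlier argument, and the profile was obtained by Francis-Nestoridi \cite{FN}. Jain-Sawhney record the extension of White's theorem to $k$-cycles as an open problem, even for $k=3$. The authors of \cite{SSZZ} also point out the lack of a strong stationary time for $k$-cycles, and ask what happens for general class measures. For classes other than transpositions, the best upper bound on the separation time that we know of is the general one, which is twice the total variation mixing time.

To state our results, let $\cC_1,\cC_2,\ldots$ be conjugacy classes of $\Sym_n$, let $\pi_1,\pi_2,\ldots$ be independent with $\pi_i$ uniform on $\cC_i$, and put $X_t=\pi_t\cdots\pi_1$. The walk generated by a class $\cC$ is the case where $\cC_i=\cC$ for all $i$. Let $\Omega_t$ be the coset of $\Alt_n$ that contains $X_t$, and let $U_t$ be the uniform measure on $\Omega_t$. Set
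\[
\sep(t):=\max_{\sigma\in\Omega_t}\Bigl(1-\frac{\PP(X_t=\sigma)}{U_t(\sigma)}\Bigr),\qquad
\tau:=\min\Bigl\{t:\bigcap_{i\le t}\Fix(\pi_i)=\emptyset\Bigr\}.
\]
If $p_i$ is the proportion of points fixed by $\pi_i$, then the expected number of untouched cards at time $t$ is
\[
\gamma_t:=np_1\cdots p_t .
\]
A \emph{strong stationary time} is an almost surely finite randomized stopping time $T$ with $\PP(T=t,X_t=\sigma)=\PP(T=t)U_t(\sigma)$ for all $t$ and $\sigma$. Every such time satisfies $\PP(T>t)\ge\sep(t)$.

\begin{thm}\label{thm:sep}
There are absolute constants $b>0$ and $t_0$ such that the following holds. For the walk generated by any conjugacy class of $\Sym_n$, with $f$ fixed points, and for every $t\ge t_0$,
\[
\sep(t)=\PP(\tau>t)+O(n^{-b})=1-\exp\bigl(-n(f/n)^t\bigr)+O(n^{-b}).
\]
If $f\ge n^{1-b}$, then this holds for every $t\ge0$.
\end{thm}

Thus every nontrivial class for which $\log n/\log(n/f)$ diverges has separation cutoff at that time. For $k$-cycles with $2\le k=o(n)$ and fixed $c\in\mathbb R$, we obtain
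\[
\sep\Bigl(\Bigl\lfloor\frac{\log n+c}{-\log(1-k/n)}\Bigr\rfloor\Bigr)\longrightarrow 1-e^{-e^{-c}} .
\]

\begin{thm}\label{thm:sst}
The walk generated by any conjugacy class with $n^{1-b}\le f<n$ has a strong stationary time $T$ such that
\[
\PP(T\ne\tau)=O(n^{-b/2}).
\]
\end{thm}

By Theorem~\ref{thm:sep}, the tail of $T$ is optimal up to $O(n^{-b/2})$. Some modification of $\tau$ is needed, because a card touched last has been moved exactly once, so that $X_\tau$ is never the identity. Hitting-time mixing in total variation is an immediate consequence of Theorem~\ref{thm:sst}.

We call a sequence of classes \emph{admissible} if $p_i\ge n^{-b}$ for all $i$. Our proofs apply to all admissible sequences, and therefore to class measures.

\begin{cor}\label{cor:class}
Let the steps of the walk be independent samples from a class measure, other than the point mass at the identity, supported on permutations with at least $n^{1-b}$ fixed points. Then, for every $t$ and each coset $\Omega$ of $\Alt_n$,
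\[
\frac{n!}{2}\min_{\sigma\in\Omega}\PP(X_t=\sigma)=\PP(\tau\le t,\ X_t\in\Omega)+O(n^{-b}).
\]
Moreover, there is a randomized stopping time $T$ with $\PP(T\neq\tau)=O(n^{-b/2})$ such that, given $T$ and the sign of $X_T$, the permutation $X_T$ is uniform on its coset.
\end{cor}

These results rest on a statement at a fixed time. The comparison measure is the one introduced in \cite{JS} and adapted to parity in \cite{SSZZ}, with a different truncation.

\begin{defi}\label{def:nu}
Let $J:=\lfloor n^{1/20}\rfloor$. Sample $j$ from $\Pois(\gamma_t)$ conditioned on $j\le J$, then a uniform $j$-element set $S'\subseteq[n]$, and then a uniform element of $\Omega_t$ fixing every point of $S'$. We denote the law of this element by $\nu_t$.
\end{defi}

In \cite{JS,SSZZ} the walk is compared with this measure in total variation. We prove a pointwise inequality.

\begin{thm}[Theorem~\ref{thm:point2} below]\label{thm:point}
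For an admissible sequence with $n^{-2b}\le\gamma_t\le n^{2b}$, we have
\[
\PP(X_t=\sigma)\ge\bigl(1-O(n^{-b})\bigr)\nu_t(\sigma)\qquad\text{for every }\sigma\in\Sym_n .
\]
\end{thm}

The two usual methods run into difficulties here. When $\sigma$ has many short cycles, the terms of the Fourier expansion of $\PP(X_t=\sigma)$ are far larger than their sum. Marking cards one at a time is too slow when a step moves many cards, and a single step may be unable to mark two cards exactly: for $k\ge3$, a $k$-cycle never exchanges them.

We instead cut the walk into one short block and two long ones. We show that after the short block, outside an event of small probability, all but $n^{1-\Omega(1)}$ cards are arranged \emph{exactly} uniformly, subject to parity. A later block then matters only through its restriction to the few remaining positions. This restriction can hardly distinguish several long cycles from a single one, so we may merge the long cycles of each long block, at the cost of a factor $1-o(1)$ at every permutation. The product of two permutations with one giant cycle each can be estimated pointwise by a classical formula of Boccara. Finally, the short block is used a second time, as the third factor of the product. The cards that it touches are therefore still counted, and this is why we obtain the exact profile.

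\subsection{Future directions}

Some restriction on $t$ is necessary in Theorem~\ref{thm:sep}. For fixed-point-free involutions we have $\tau=1$, while each cycle length of $X_2$ occurs an even number of times, so $\sep(2)=1$. Our constants $b$ and $t_0$ are far from optimal, and we do not treat times $t<t_0$ for classes with fewer than $n^{1-b}$ fixed points. For cycles we expect the following.

\begin{conj}
For random $k$-cycles, $\sep(t)=\PP(\tau>t)+o(1)$ uniformly over $2\le k\le n$ and $t\ge3$.
\end{conj}

Our stopping rule is defined through the transition probabilities of the walk, and a combinatorial marking rule with the same properties would be of interest. One may also ask for which $\sigma$ the inequality of Theorem~\ref{thm:point} is an asymptotic equality.

\subsection{Notation}

For $M\subseteq[n]$, the groups $\Sym_M$ and $\Alt_M$ fix all points outside $M$. Permutations are composed from right to left. We write $\Fix(\sigma)$ for the set of fixed points of $\sigma$, $c_j(\sigma)$ for its number of $j$-cycles, and $(x)_j$ for the falling factorial. The law of $X$ is $\cL(X)$, and $\mu*\kappa$ is the law of the product of independent samples from $\mu$ and $\kappa$. Inequalities between measures are pointwise. We identify a conjugacy class with the uniform measure on it. Class measures commute with all measures, and a sample from a class measure is uniform on its class once that class is given.

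We fix $a:=10^{-3}$, and $b$ is a sufficiently small absolute constant. The constant implied by an $O(b)$ in an exponent or a weight is absolute and does not depend on $b$, so all such terms may be assumed smaller than $a/10$. Throughout, $n$ is large in terms of $b$, and all estimates are uniform in the classes, the time and the permutation.

\subsection{Outline of the paper}

Section~\ref{sec:flat} shows that a short block shuffles most of the deck. Section~\ref{sec:point} proves Theorem~\ref{thm:point}. In Section~\ref{sec:sst} we find the separation distance of admissible sequences and prove Theorem~\ref{thm:sst} and Corollary~\ref{cor:class}. Section~\ref{sec:large} completes the proof of Theorem~\ref{thm:sep} by treating classes with few fixed points.

\section{Shuffling most of the deck in a short time}\label{sec:flat}

Until Section~\ref{sec:large}, the sequence of classes is admissible. A \emph{block} is a product $\pi_j\cdots\pi_i$ of consecutive steps, and its \emph{weight} is the number $y$ with $p_i\cdots p_j=n^{-y}$. A step has weight at most $b$. Hence a block can be cut into shorter blocks of prescribed weights, with an error $O(b)$ in each.

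\begin{defi}
Let $w\ge2$. A probability measure on $\Sym_n$ is \emph{$w$-flat} if it is a mixture of uniform measures on cosets $\Alt_Mg$ with $|M|\ge w$.
\end{defi}

Since $g'\Alt_Mg=\Alt_{g'(M)}g'g$, we may equally use left or two-sided cosets. For the same reason, flatness is preserved by convolution with any probability measure on either side. This section establishes the following.

\begin{prop}\label{prop:flat}
If $Y$ is a block of weight $8a+O(b)$, then $\cL(Y)\ge(1-O(n^{-b}))\kappa$ for some $(n-n^{1-a+O(b)})$-flat measure $\kappa$.
\end{prop}

\subsection{The cycle type of a block}

\begin{lemma}\label{lem:fix}
Let $Y$ be a block of weight $y$, let $\lambda:=n^{1-y}$, and let $S\subseteq\Fix(Y)$ be the set of points fixed by all of its steps. Then
\[
\E|S|=\lambda,\qquad \Var|S|\le\lambda,\qquad \E|\Fix(Y)\setminus S|\le1,\qquad
|\PP(S=\emptyset)-e^{-\lambda}|\le\lambda\,\frac{1+yn^b\log n}{n-1}.
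\]
\end{lemma}

\begin{proof}
Put $\lambda':=(n-1)\prod_i\frac{np_i-1}{n-1}\in[0,\lambda]$. Then $\E|S|=\lambda$ and $\E|S|(|S|-1)=\lambda\lambda'$, so $\Var|S|=\lambda(1-\lambda+\lambda')\le\lambda$. The transition matrix of one card in step $i$ acts on functions of mean zero as multiplication by $\frac{np_i-1}{n-1}$. Hence $\E c_1(Y)=1+\lambda'$, which gives the third claim.

We can condition on $x\in S$ by exchanging $x$ with a uniform fixed point in every step that moves $x$. This adds no other point to $S$. The indicators of $\{x\in S\}$ are therefore negatively related, and for sums of such indicators \cite[Corollary 2.C.2]{BHJ} gives
\[
\dtv(|S|,\Pois(\lambda))\le1-\Var|S|/\lambda=\lambda-\lambda'.
\]
Finally, $\lambda'/\lambda=(1-\frac1n)\prod_i\bigl(1-\frac{1-p_i}{(n-1)p_i}\bigr)$ and $\sum_i(1-p_i)/p_i\le n^by\log n$.
\end{proof}

The next lemma is a first moment count of the kind used in \cite{KM}.

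\begin{lemma}\label{lem:short}
Let $V\subseteq[n]$ omit $v\le n/2$ points. Let $\alpha$ be a random element of a class $A$ whose law is invariant under conjugation by $\Sym_V$. Fix $\sigma\in\Sym_n$ and put $\rho:=\alpha^{-1}\sigma$. Then
\[
\E c_1(\rho)\le c_1(A)+2v+O(1),\qquad
\E c_2(\rho)=O\Bigl(\frac{c_2(\sigma)c_1(A)^2+c_2(A)c_1(\sigma)^2}{n^2}+v+1\Bigr).
\]
\end{lemma}

\begin{proof}
View $\alpha$ as a directed graph with arcs $x\to\alpha(x)$. By invariance, the probability that $\alpha$ contains a given configuration of arcs on $j$ points of $V$ is at most the number of labelled copies of that configuration in an element of $A$, divided by $(|V|)_j$. This is $O(1/n)$ for one arc which is not a loop. It is $O(1/n^2)$ for two arcs which are not loops and do not form a $2$-cycle.

At most $2v$ cycles of $\rho$ contain a point $x$ with $x\notin V$ or $\sigma(x)\notin V$, and we discard them. A point $x$ is fixed by $\rho$ exactly when $\alpha$ contains $x\to\sigma(x)$, and the first bound follows. A pair $\{x,x'\}$ is a $2$-cycle of $\rho$ exactly when $\alpha$ contains $x\to\sigma(x')$ and $x'\to\sigma(x)$. These arcs are both loops for $c_2(\sigma)$ pairs, each contributing $O(c_1(A)^2/n^2)$. They form a $2$-cycle for at most $c_1(\sigma)^2$ pairs, each contributing $O(c_2(A)/n^2)$. Exactly one is a loop for at most $n$ pairs, each contributing $O(1/n)$. Every other pair contributes $O(1/n^2)$.
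\end{proof}

To find long cycles, we explore a face of the random map associated with two permutations. Explorations of this type appear in \cite{BCP,CLR}.

\begin{lemma}\label{lem:peel}
Let $\alpha,\beta$ be independent and uniform on two classes, each having at most $qn$ points in cycles of length at most $2$. For every $\ell\ge1$, the expected number of points in cycles of $\alpha\beta$ with length in $[2,\ell]$ is $O(q^3n+\ell)$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is an integer and that $z:=4q+16\ell/n\le1/2$. Fix $\alpha$, choose $x\in[n]$ uniformly, and let $L$ be the length of its cycle in $\alpha\beta$. Write $\beta=g^{-1}\beta_0g$, where $g$ is a uniform bijection from $[n]$ to a disjoint copy $[n]'$, and $\beta_0$ is a fixed permutation of $[n]'$. On $[n]\sqcup[n]'$, let $\zeta$ act as $\alpha$ on the first side and as $\beta_0$ on the second. Let $\iota$ be the product of the transpositions $(h\ g(h))$, $h\in[n]$. Then $\omega:=\zeta\iota$ satisfies $\omega^2=\alpha\beta$ on $[n]$, so the $\omega$-cycle of $x$ has length $2L$.

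We reveal the transpositions of $\iota$ one at a time. Let $\iota_j$ be the product of the first $j$ of them, let $\omega_j:=\zeta\iota_j$, and call a point \emph{free} if $\iota_j$ fixes it. Let $K_j$ be the number of free points on the $\omega_j$-cycle of $x$. If $K_j=0$, we stop and keep $K$ equal to $0$. Otherwise, let $h$ be the first free point among $x,\omega_j(x),\ldots$, and reveal $h':=\iota(h)$. This point is uniform among the $n-j$ free points on the other side, and $\omega_{j+1}=\omega_j\,(h\ h')$. Since $\omega_j=\omega$ at points that are not free, the successive points $h$ are distinct points of the $\omega$-cycle of $x$. Thus $L\le\ell$ implies $K_{2\ell}=0$.

Suppose $j<2\ell$ and $K_j\geq1$. If $h'$ lies on the cycle of $x$, this cycle splits, and $x$ keeps exactly the free points that come after $h'$. In this case $K_{j+1}$ determines $h'$, so each value arises in this way with probability at most $2/n$. If $h'$ lies on another cycle, having $d\ge1$ free points, then the cycles merge and $K_{j+1}=K_j+d-2$. Every other cycle is either an untouched cycle of $\zeta$ or one of at most $j$ cycles split off earlier. A merger with $d\le2$ therefore has probability at most $(qn+2j)/(n-j)\le z/2$. It follows that, given the past,
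\[
\E z^{K_{j+1}}\le z^{K_j}\Bigl(\frac z2\cdot z^{-1}+z\Bigr)+\frac2n\sum_{i\ge0}z^i\le z^{K_j}+\frac4n .
\]
The first step gives $K_1=d_\alpha+d_\beta-2$, where $d_\alpha,d_\beta$ are the lengths of the cycles of $x$ in $\alpha$ and $\beta$. These are independent, and each is at most $2$ with probability at most $q$. If $K_1=0$ then $L=1$. Therefore
\[
\PP(2\le L\le\ell)\le\E\bigl[z^{K_1}\mathbf 1_{K_1\ge1}\bigr]+\frac{8\ell}n\le q^2z+2qz^2+z^3+\frac{8\ell}n=O\Bigl(q^3+\frac\ell n\Bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:typical}
Let $Y$ be a block of weight $y\in[a/2,1/2]$, and call a cycle \emph{long} if its length exceeds $n^{1-3y/2}$. With probability $1-O(n^{-b})$, the following hold.
\begin{enumerate}
\item $c_1(Y)=(1+O(n^{-1/5}))\,n^{1-y}$.
\item At most $n^{1-3y/2+O(b)}$ non-fixed points lie outside the long cycles.
\item There are at most $n^{O(b)}$ long cycles.
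\end{enumerate}
In this case we call $Y$, and its class, \emph{typical}.
\end{prop}

\begin{proof}
Since $n^{1-y}\ge n^{1/2}$, item (1) follows from Lemma~\ref{lem:fix} and the inequalities of Chebyshev and Markov.

Cut $Y$ into four quarters of weight $y/4+O(b)$, and group them into two halves. By Lemma~\ref{lem:fix} and Markov's inequality, with probability $1-O(n^{-b})$ each quarter has at most $n^{1-y/4+O(b)}$ fixed points, and each half has at most $n^{1-y/2+O(b)}$. Given classes of the quarters that satisfy their bound, Lemma~\ref{lem:short} with $V=[n]$ shows that each half has at most $n^{1-y/2+O(b)}$ two-cycles in expectation. So, with probability $1-O(n^{-b})$, the classes of the halves satisfy the hypothesis of Lemma~\ref{lem:peel} with $q=n^{-y/2+O(b)}$.

Condition on such classes, and apply that lemma and Markov's inequality to the $O(\log n)$ relevant values $\ell=2^in^{1-3y/2}$, $i\ge0$. With probability $1-O(n^{-b})$, for each of them at most $n^{O(b)}\ell$ points lie in cycles with length in $[2,\ell]$. The case $i=0$ is (2). Each range $(\ell/2,\ell]$ contains the lengths of at most $n^{O(b)}$ cycles, which gives (3).
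\end{proof}

\subsection{Products of two long cycles}

Boccara \cite{Boc} proved that a permutation in $\Sym_w$ with cycle lengths $l_1,l_2,\ldots$ is a product of two $w$-cycles in exactly
\begin{equation}\label{eq:boccara}
(w-1)!\int_0^1\prod_i\bigl(u^{l_i}-(u-1)^{l_i}\bigr)\,du
\end{equation}
ways. The following consequence is due to Zagier \cite{Zag}; we include the short deduction.

\begin{lemma}\label{lem:zagier}
The product of two independent uniform $w$-cycles in $\Sym_w$ takes each even value with probability at least $\frac{w}{w+2}\cdot\frac2{w!}$.
\end{lemma}

\begin{proof}
For an even permutation, the integrand in \eqref{eq:boccara} is symmetric about $1/2$. For $u\ge1/2$ we have $u^l-(u-1)^l\ge(2u-1)^{l/2}$. This is clear for $l=1$. For $l\ge2$ it follows, with $r=(1-u)/u$, from $u^l(1-r^l)\ge u^l(1-r^2)^{l/2}$. The integral is thus at least $2\int_{1/2}^1(2u-1)^{w/2}du=2/(w+2)$. Now divide by $((w-1)!)^2$.
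\end{proof}

For $i=1,2$, let $R_i\subseteq[n]$ and let $s_i$ be a permutation of $R_i$. Put $Z:=R_1\cap R_2$ and $R_i':=R_i\setminus Z$. We call $(s_1,s_2)$ \emph{compatible} with $\rho\in\Sym_n$ if
\begin{itemize}
\item every point of $Z$ is fixed by $s_1$, $s_2$ and $\rho$;
\item $\rho(R_1')\cap R_2=\emptyset$;
\item $\rho s_1^{-1}$ has no cycle contained in $R_1'$, and $\rho^{-1}s_2$ has no cycle contained in $R_2'$.
\end{itemize}

\begin{lemma}\label{lem:two}
Let $\alpha_1,\alpha_2$ be independent, where $\alpha_i$ equals $s_i$ on $R_i$ and is a uniform full cycle on the remaining $N_i:=n-|R_i|$ points. Suppose $w:=n-|R_1\cup R_2|\ge2$.
\begin{enumerate}
\item We have $\cL(\alpha_2\alpha_1)\ge\frac w{w+2}\,\kappa$ for some $w$-flat measure $\kappa$.
\item If $\rho$ has the sign of $\alpha_2\alpha_1$ and $(s_1,s_2)$ is compatible with $\rho$, then
\[
\frac{n!}2\,\PP(\alpha_2\alpha_1=\rho)\ge\frac w{w+2}\cdot\frac{n!\,w!}{N_1!\,N_2!}.
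\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R:=R_1\cup R_2$ and $W:=[n]\setminus R$. Let $\xi_2\in\Sym_W$ be the first return map of $\alpha_2$ to $W$, and write $\alpha_2=u\xi_2$. The permutation $u$ agrees with $\alpha_2$ on $R$ and is determined by this restriction: it closes each maximal path of $\alpha_2|_R$ into a cycle and fixes the other points of $W$. The possible restrictions are the injections $R\to[n]$ that extend $s_2$ and have no cycle in $R\setminus R_2$. Each occurs with every $w$-cycle $\xi_2$. Hence $u$ and $\xi_2$ are independent, $\xi_2$ is a uniform $w$-cycle, and each possible $u$ has probability $(w-1)!/(N_2-1)!$. In the same way $\alpha_1^{-1}=v\xi_1$, and so
\[
\alpha_2\alpha_1=u\,\xi_2\xi_1^{-1}\,v^{-1}.
\]
By Lemma~\ref{lem:zagier}, given $u$ and $v$, this law is at least $\frac{w}{w+2}$ times the uniform measure on $u\Alt_Wv^{-1}$. This proves (1).

For (2), prescribe $u=s_2$ on $R_2$ and $u=\rho s_1^{-1}$ on $R_1'$. Prescribe $v=s_1^{-1}$ on $R_1$ and $v=\rho^{-1}s_2$ on $R_2'$. Compatibility says that these values are possible and that $\rho v=u$ on $R$. Thus $u^{-1}\rho v$ lies in $\Sym_W$, and it is even by the assumption on the sign. Therefore
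\[
\frac{n!}2\,\PP(\alpha_2\alpha_1=\rho)\ge\frac{((w-1)!)^2}{(N_1-1)!\,(N_2-1)!}\cdot\frac w{w+2}\cdot\frac{n!}{w!},
\]
and the claim follows from $N_1N_2\ge w^2$.
\end{proof}

\subsection{Merging cycles in the presence of a flat measure}

Fix a representation of a $w$-flat measure $\kappa$ as a mixture. Its \emph{flip} is the $w$-flat measure obtained by replacing each coset $\Alt_Mg$ with $(\Sym_M\setminus\Alt_M)g$. Flipping twice gives back $\kappa$. Samples from $\kappa$ and from its flip can be coupled so that they differ by one transposition.

\begin{lemma}\label{lem:merge}
Let $A'$ be obtained from a class $A$ by replacing $r$ cycles, each of length at least $\ell$ and of total length $N$, with one $N$-cycle. Let $\kappa$ be $w$-flat. Let $\kappa'$ be $\kappa$ if $r$ is odd, and its flip if $r$ is even. Then
\begin{enumerate}
\item $A*\kappa\ge\bigl(1-r(n-w)/N\bigr)\,A'*\kappa'$;
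\item $\dtv(A*\kappa,A'*\kappa')\le 8rn/(w\sqrt\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat the case where $\kappa$ is uniform on $\Alt_M$ with $|M|\ge w$. Let $\alpha\sim A$ and $\alpha'\sim A'$. A sample from $A*\kappa$ is a uniform extension of $\alpha|_{M^c}$ having the sign of $A$. A sample from $A'*\kappa'$ is a uniform extension of $\alpha'|_{M^c}$ having the same sign. So we only need to compare the laws of these two restrictions.

Construct $\alpha$ from $\alpha'$ as follows. Choose a uniform $N$-cycle $\Gamma$ of $\alpha'$ and a uniform starting point on it. Cut $\Gamma$ into consecutive segments of the $r$ required lengths, and close up each segment. This changes the images of at most $r$ points, each of which is uniform on $\Gamma$ given $(\alpha',\Gamma)$. Given $\alpha'$, they all lie in $M$ with probability at least $1-r(n-w)/N$. This proves (1).

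For (2), by the triangle inequality it suffices to bound the distance between the restrictions by $8n/(w\sqrt\ell)$ when $r=2$. That distance is a nonincreasing function $\delta(|M|)$ of $|M|$ alone. Now let $M$ be random, containing each point independently with probability $\eta:=w/(2n)$. Let $x_1,x_2$ be the two points whose images were changed, and let $\mathcal E$ be the event $\{x_1,x_2\in M\}$. It has probability $\eta^2$, and on it $\alpha|_{M^c}=\alpha'|_{M^c}$.

Given $\alpha$ and the two new cycles $\Gamma_1,\Gamma_2$, the pair $(x_1,x_2)$ is uniform on $\Gamma_1\times\Gamma_2$. The probability of $\mathcal E$ given these data and $M$ is therefore
\[
\frac{|M\cap\Gamma_1|\,|M\cap\Gamma_2|}{|\Gamma_1|\,|\Gamma_2|},
\]
which has variance at most $3\eta^2/\ell$. Given $(\alpha',\Gamma,M)$, the probability of $\mathcal E$ is
\[
\frac1N\sum_{x\in\Gamma}\mathbf 1\{x\in M,\ (\alpha')^{l}(x)\in M\}
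\]
for a fixed $0<l<N$. Each term depends on at most two others, so this has variance at most $3\eta^2/N$. Consequently, conditioning on $\mathcal E$ changes the law of $(M,\alpha)$, and also that of $(M,\alpha')$, by at most $1/(\eta\sqrt\ell)$ in total variation. It follows that $\E\delta(|M|)\le2/(\eta\sqrt\ell)$. Since $|M|\le w$ with probability at least $1/2$, we get $\delta(j)\le4/(\eta\sqrt\ell)$ for all $j\ge w$.
\end{proof}

The last lemma is a version for cosets of the classical argument that bounds separation at time $2t$ by total variation at time $t$; see \cite{AD87}.

\begin{lemma}\label{lem:square}
Let $m\le n/3$. If $\mu_1$ and $\mu_2$ are within total variation distance $\epsilon<1/2$ of $(n-m)$-flat measures, then $\mu_2*\mu_1\ge(1-2\epsilon)\kappa$ for some $(n-2m)$-flat measure $\kappa$.
\end{lemma}

\begin{proof}
Sample $Y_1,Y_2$ independently from the two flat measures $\kappa_1,\kappa_2$. Do so by first choosing cosets $\Alt_{M_1}g_1$ and $g_2\Alt_{M_2}$, and then uniform elements of them. Put $e_i:=(1-\mu_i(Y_i)/\kappa_i(Y_i))_+$, so that $\E e_i\le\epsilon$ and
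\[
(\mu_2*\mu_1)(\sigma)\ge\E\bigl[(1-e_1)(1-e_2)\mathbf 1\{Y_2Y_1=\sigma\}\bigr].
\]
Let $M:=M_1\cap M_2$, and let $\mathcal G$ be generated by $M$, $\Alt_MY_1$ and $Y_2\Alt_M$. Given $\mathcal G$, the elements $Y_1,Y_2$ are independent and uniform on these two cosets. Their product is then uniform on $Y_2\Alt_MY_1$ and independent of each $Y_i$ separately. Hence
\[
(\mu_2*\mu_1)(\sigma)\ge\E\Bigl[\bigl(1-\E[e_1+e_2\mid\mathcal G]\bigr)_+\,\PP(Y_2Y_1=\sigma\mid\mathcal G)\Bigr].
\]
The right side is a multiple of an $(n-2m)$-flat measure, and its mass is at least $1-2\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By Lemma~\ref{lem:square}, it is enough to show that a block of weight $4a+O(b)$ is within $O(n^{-b})$ of an $(n-n^{1-a+O(b)})$-flat measure. Cut it into four blocks of weight $a+O(b)$, and condition on their classes $A_1,\ldots,A_4$. By Proposition~\ref{prop:typical} we may assume that all four are typical. Each then has at most $n^{1-a+O(b)}$ points outside its long cycles, and has a cycle of length $n^{1-O(b)}$.

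Choose a longest cycle at random in each of the first two blocks. The supports of these cycles are independent uniform sets. The size of their intersection has mean $n^{1-O(b)}$, and its variance is at most its mean. Condition on these supports and on the two permutations outside them, and apply Lemma~\ref{lem:two}(1). This shows that $A_2*A_1$ is within $O(n^{-b})$ of an $n^{1-O(b)}$-flat measure $\kappa_0$.

Let $A_3',A_4'$ be obtained from $A_3,A_4$ by merging all long cycles. Apply Lemma~\ref{lem:merge}(2) twice, using that class measures commute. We find that $A_4*A_3*\kappa_0$ is within $n^{-1/3}$ of $A_4'*A_3'*\kappa_0'$, where $\kappa_0'$ is $\kappa_0$ or its flip. By Lemma~\ref{lem:two}(1), the measure $A_4'*A_3'$ is within $O(1/n)$ of an $(n-n^{1-a+O(b)})$-flat measure, and so is its convolution with $\kappa_0'$. Averaging over the classes finishes the proof.
\end{proof}

\section{Minorizing the distribution at a fixed time}\label{sec:point}

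For $\sigma\in\Omega_t$, Definition~\ref{def:nu} gives
\begin{equation}\label{eq:nu}
\frac{n!}2\,\nu_t(\sigma)=\frac{e^{-\gamma_t}}{\PP(\Pois(\gamma_t)\le J)}\sum_{j=0}^J\binom{c_1(\sigma)}j\gamma_t^{\,j},
\end{equation}
and the denominator is $1-O(1/n)$ when $\gamma_t\le n^{2b}$. Theorem~\ref{thm:point} is therefore equivalent to the following.

\begin{thm}\label{thm:point2}
Suppose that $n^{-2b}\le\gamma_t\le n^{2b}$. Then, for every $\sigma\in\Omega_t$,
\[
\frac{n!}2\,\PP(X_t=\sigma)\ge\bigl(1-O(n^{-b})\bigr)e^{-\gamma_t}\sum_{j=0}^J\binom{c_1(\sigma)}j\gamma_t^{\,j}.
\]
\end{thm}

\subsection{Reduction to a product of three classes}

\begin{prop}\label{prop:three}
Let $B_0,B_1,B_2$ be classes with $f_0,f_1,f_2$ fixed points. Suppose that
\begin{enumerate}
\item $f_0=n^{1-8a+O(b)}$ and $c_2(B_0)\le n^{1-12a+O(b)}$;
\item for $i=1,2$, we have $f_i=n^{1/2+4a+O(b)}$, and one cycle of $B_i$ contains all but at most $n^{1/4+6a+O(b)}$ of its non-fixed points.
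\end{enumerate}
Put $\hat\gamma:=f_0f_1f_2/n^2$. Then, for every $\sigma$ having the sign of $B_2B_1B_0$,
\[
\frac{n!}2\,(B_2*B_1*B_0)(\sigma)\ge\bigl(1-O(n^{-a})\bigr)e^{-\hat\gamma}\sum_{j=0}^J\binom{c_1(\sigma)}j\hat\gamma^{\,j}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:point2}, assuming Proposition~\ref{prop:three}]
The total weight of $X_t$ is $1+O(b)$. Write $X_t=Y_2Y_1Y_0$, where the blocks have weights $y_0=8a+O(b)$ and $y_1,y_2=\frac12-4a+O(b)$. Let $\kappa$ be the flat measure which Proposition~\ref{prop:flat} provides for $Y_0$.

With probability $1-O(n^{-b})$, the classes $A_1,A_2$ of $Y_1,Y_2$ are typical. Fix such classes, and let $B_1,B_2$ be obtained by merging all their long cycles. They satisfy hypothesis (2). Applying Lemma~\ref{lem:merge}(1) twice, with $r\le n^{O(b)}$, $N\ge n/2$ and $n-w\le n^{1-a+O(b)}$, gives
\[
A_2*A_1*\kappa\ge\bigl(1-O(n^{-b})\bigr)B_2*B_1*\kappa',
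\]
where $\kappa'$ is $\kappa$ or its flip.

Since $\kappa\le2\cL(Y_0)$, a sample from $\kappa$ is typical for the weight $y_0$ with probability $1-O(n^{-b})$. A transposition changes $c_1$ and $c_2$ by at most $2$. So, with probability $1-O(n^{-b})$, the class $B_0$ of a sample from $\kappa'$ satisfies hypothesis (1), with $f_0=(1+O(n^{-1/5}))n^{1-y_0}$. As $\cL(X_t)$ is a class measure, we may average our lower bound over conjugation. This replaces $\kappa'$ by the corresponding mixture of the classes $B_0$.

We conclude that $\cL(X_t)$ is at least $1-O(n^{-b})$ times a mixture of measures $B_2*B_1*B_0$. Each of these is supported on $\Omega_t$, satisfies the hypotheses of Proposition~\ref{prop:three}, and has $\hat\gamma=(1+O(n^{-1/5}))\gamma_t$. Since $J\le n^{1/20}$ and $\gamma_t\le n^{2b}$, replacing $\hat\gamma$ by $\gamma_t$ changes the bound of that proposition by a factor $1+O(n^{-1/10})$.
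\end{proof}

\subsection{The product of the two long blocks}

We keep the hypotheses of Proposition~\ref{prop:three}, and put
\[
\theta:=f_1f_2/n=n^{8a+O(b)},\qquad F:=\lfloor n^{1/10}\rfloor .
\]
Call $\rho$ \emph{good} if $c_1(\rho)\le n^{1-6a}$ and $c_2(\rho)\le n^{1-10a}$.

\begin{lemma}\label{lem:pair}
If $\rho$ is good and has the sign of $B_2B_1$, then
\[
\frac{n!}2\,(B_2*B_1)(\rho)\ge\bigl(1-O(n^{-a})\bigr)e^{-\theta}\sum_{j=0}^F\binom{c_1(\rho)}j\theta^j .
\]
\end{lemma}

\begin{proof}
Let $\alpha_i\sim B_i$ be independent. Let $R_i$ be the complement of the giant cycle of $\alpha_i$, let $s_i:=\alpha_i|_{R_i}$, and let $G_i\subseteq R_i$ be the set of points moved by $s_i$. Write
\[
m_i:=|R_i|,\qquad m:=\max(m_1,m_2)=n^{1/2+4a+O(b)},\qquad \phi:=c_1(\rho).
\]
Lemma~\ref{lem:two} applies conditionally on $(s_1,s_2)$. Fix $Z\subseteq\Fix(\rho)$ of size $j\le\min(f_1,f_2)/2$. We bound from below the contribution of the compatible pairs with $R_1\cap R_2=Z$. Put $n':=n-j$ and $m_i':=m_i-j$.

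Both $\alpha_i$ fix $Z$ pointwise with probability $(f_1)_j(f_2)_j/(n)_j^2$. Condition on this, put $R_i':=R_i\setminus Z$, and impose the following four conditions in order.
\begin{enumerate}
\item[(i)] $R_1'$ is disjoint from $\Fix(\rho)$.
\item[(ii)] $R_1'$ contains no cycle of $\rho$ and is disjoint from $\rho(G_1)$.
\item[(iii)] $R_2'$ is disjoint from $R_1'\cup\rho(R_1')\cup\Fix(\rho)$.
\item[(iv)] $R_2'$ contains no cycle of $\rho$ and is disjoint from $\rho^{-1}(G_2)$.
\end{enumerate}
They imply $R_1\cap R_2=Z$ and compatibility. Indeed, a cycle of $\rho s_1^{-1}$ in $R_1'$ that meets $G_1$ contains a point of $\rho(G_1)$, and one that avoids $G_1$ is a cycle of $\rho$. The argument for $\rho^{-1}s_2$ is the same.

Condition (i) has probability at least $(1-\phi/(n-m))^m\ge e^{-2m\phi/n}$. Given $s_1$, condition (iii) has probability at least $(n'-2m_1'-\phi)_{m_2'}/(n')_{m_2'}$. Given the earlier conditions, the pair $(R_i',G_i)$ in (ii) or (iv) is uniformly placed in a set of more than $n/2+1$ points, none of them fixed by $\rho$. So each of (ii) and (iv) fails with conditional probability at most
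\[
c_2(\rho)\Bigl(\frac{2m}n\Bigr)^2+\sum_{k\ge3}n\Bigl(\frac{2m}n\Bigr)^k+|G_i|\,\frac{2m}n\le n^{-2a+O(b)}=O(n^{-a}).
\]
In Lemma~\ref{lem:two}(2) we have $N_i=n'-m_i'$ and $w=n'-m_1'-m_2'$, whence
\[
\frac{n!\,w!}{N_1!\,N_2!}=(n)_j\,\frac{(n')_{m_2'}}{(n'-m_1')_{m_2'}}.
\]
Furthermore,
\[
\frac{(n'-2m_1'-\phi)_{m_2'}}{(n'-m_1')_{m_2'}}\ge\Bigl(1-\frac{m_1+\phi}{n-2m}\Bigr)^{m_2}
\ge\exp\Bigl(-\frac{m_1m_2}n-\frac{2m\phi}n-O\Bigl(\frac{m^3}{n^2}\Bigr)\Bigr),
\]
where $m_1m_2/n=\theta+O(n^{-1/5})$ and $m^3/n^2\le n^{-1/5}$. Multiplying these estimates, the contribution of $Z$ to $\frac{n!}2(B_2*B_1)(\rho)$ is at least
\begin{equation}\label{eq:Z}
\bigl(1-O(n^{-a})\bigr)\,\frac{(f_1)_j(f_2)_j}{n^j}\,e^{-\theta-4m\phi/n}.
\end{equation}
Different sets $Z$ correspond to disjoint events, so these contributions may be added.

If $\phi\le n^{2/5}$, then $m\phi/n=O(n^{-a})$. For $j\le F$ we also have $(f_1)_j(f_2)_j/n^j=(1-O(n^{-a}))\theta^j$. Summing \eqref{eq:Z} over $|Z|\le F$ gives the claim.

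If $\phi>n^{2/5}$, we use only the size $j:=\lceil\max(n^{1/5},m\phi/n)\rceil$. Since $\rho$ is good, $j\le\min(f_1,f_2)/2$. Also $\phi/j\ge n^{1/5}/2$ and $\theta\ge1$. The sum of \eqref{eq:Z} over all $Z$ of this size is at least
\[
\tfrac12\,(\phi/j)^j(\theta/4)^je^{-\theta-4j}\ge e^{-\theta}\exp(n^{1/5}).
\]
This suffices, because the sum in the statement is at most $(F+1)n^{2F}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}

Let $\alpha\sim B_0$ and $\rho:=\alpha^{-1}\sigma$. Class measures commute, so $(B_2*B_1*B_0)(\sigma)=\E[(B_2*B_1)(\rho)]$. The fixed points of $\rho$ are the points at which $\alpha$ and $\sigma$ agree. Lemma~\ref{lem:pair} therefore gives
\[
\frac{n!}2\,(B_2*B_1*B_0)(\sigma)\ge\bigl(1-O(n^{-a})\bigr)e^{-\theta}\sum_{|Z|\le F}\theta^{|Z|}\,\PP(\alpha|_Z=\sigma|_Z,\ \rho\text{ is good}).
\]
Given $\alpha|_Z=\sigma|_Z$, the law of $\alpha$ is invariant under conjugation by $\Sym_V$, where $V$ is the complement of $Z\cup\sigma(Z)$. By Lemma~\ref{lem:short}, the conditional expectations of $c_1(\rho)$ and $c_2(\rho)$ are at most $n^{1-8a+O(b)}$ and $n^{1-12a+O(b)}$. So $\rho$ is good with conditional probability $1-O(n^{-a})$, and we obtain
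\begin{equation}\label{eq:sumZ}
\frac{n!}2\,(B_2*B_1*B_0)(\sigma)\ge\bigl(1-O(n^{-a})\bigr)e^{-\theta}\sum_{|Z|\le F}\theta^{|Z|}\,\PP(\alpha|_Z=\sigma|_Z).
\end{equation}

Put $p:=f_0/n$ and $\psi:=c_1(\sigma)$, and note that $\theta p=\hat\gamma=n^{O(b)}$. Say that $Z$ has \emph{type} $(j,k)$ if it consists of $j$ fixed points of $\sigma$ and $k$ other points $x$ whose arcs $x\to\sigma(x)$ are pairwise vertex-disjoint. An arc of a permutation meets at most three of its arcs, itself included. For $j+k\le F$, an element of $B_0$ therefore contains at least $(f_0)_j(n-f_0-3F)^k$ labelled copies of $j$ loops and $k$ disjoint non-loop arcs. Dividing by $(n)_{j+2k}$, for $Z$ of type $(j,k)$ we get
\[
\PP(\alpha|_Z=\sigma|_Z)\ge\bigl(1-O(n^{-a})\bigr)\,p^j\Bigl(\frac{1-p}n\Bigr)^k .
\]

Suppose first that $\psi\le n^{1/2}$. The number of sets of type $(j,k)$ is at least
\[
\binom\psi j\frac{(n-\psi-3F)^k}{k!}=\bigl(1-O(n^{-a})\bigr)\binom\psi j\frac{n^k}{k!}.
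\]
Keeping the types with $j\le J$ and $k\le F/2$, the right side of \eqref{eq:sumZ} is at least
\[
\bigl(1-O(n^{-a})\bigr)e^{-\theta}\sum_{j\le J}\binom\psi j\hat\gamma^{\,j}\sum_{k\le F/2}\frac{(\theta-\hat\gamma)^k}{k!}.
\]
Since $\theta\le n^{1/100}$, the last sum is $(1-O(1/n))e^{\theta-\hat\gamma}$. This is the required bound.

Suppose now that $\psi>n^{1/2}$. The sets of type $(F,0)$ alone contribute at least $\frac12e^{-\theta}(\psi\hat\gamma/F)^F\ge e^F$ to \eqref{eq:sumZ}. The required bound is at most $(J+1)n^{2J}\le e^F$, so the proof is complete. \qed

\section{From fixed time minorization to a strong stationary time}\label{sec:sst}

\subsection{The separation distance}

Let $\mathcal D$ be the set of permutations without fixed points. Its proportion in each coset of $\Alt_n$ tends to $1/e$, so $U_t(\mathcal D)\ge1/3$. Recall also that $\sep(t)$ is nonincreasing and is at least $\dtv(X_t,U_t)$.

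\begin{prop}\label{prop:sep}
For every admissible sequence and every $t\ge0$, each of the quantities
\[
1-\sep(t),\qquad \frac{\PP(X_t\in\mathcal D)}{U_t(\mathcal D)},\qquad \PP(\tau\le t)
\]
equals $e^{-\gamma_t}+O(n^{-b})$.
\end{prop}

\begin{proof}
The first quantity is at most the second. The second is at most three times the third, because $X_t\in\mathcal D$ implies $\tau\le t$. If $\gamma_t>n^b$, then $\PP(\tau\le t)\le1/\gamma_t$ by Lemma~\ref{lem:fix} and Chebyshev's inequality, and we are done.

Suppose $n^{-2b}\le\gamma_t\le n^b$. Theorem~\ref{thm:point2} gives $1-\sep(t)\ge e^{-\gamma_t}-O(n^{-b})$. Theorem~\ref{thm:point} gives $\dtv(X_t,\nu_t)=O(n^{-b})$, so by \eqref{eq:nu} the second quantity is $e^{-\gamma_t}+O(n^{-b})$. The third is given by Lemma~\ref{lem:fix}.

If $\gamma_t<n^{-2b}$, admissibility provides a time $s<t$ with $n^{-2b}\le\gamma_s\le n^{-b}$. Then $\sep(t)\le\sep(s)=O(n^{-b})$ and $\PP(\tau>t)\le\gamma_t$, so all three quantities are $1+O(n^{-b})$.
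\end{proof}

\subsection{The joint law of $\tau$ and $X_\tau$}

For the rest of this section, assume in addition that $\gamma_t\to0$ as $t\to\infty$. Let $t_-$ be the last time with $\gamma_t\ge n^b$, and let $t_+$ be the first time with $\gamma_t\le n^{-b}$. By admissibility,
\[
n^b\le\gamma_{t_-}\le n^{2b},\qquad n^{-2b}\le\gamma_{t_+}\le n^{-b}.
\]
Define
\[
\Delta_t:=\sum_\sigma\bigl|\PP(\tau=t,X_t=\sigma)-\PP(\tau=t)U_t(\sigma)\bigr|,\qquad\Delta:=\sum_t\Delta_t .
\]

\begin{prop}\label{prop:joint}
We have $\Delta=O(n^{-b})$.
\end{prop}

\begin{proof}
Let $Y:=X_{t_-}$, and let $S$ be the set of cards untouched at time $t_-$. Let $Y'\sim\nu_{t_-}$, with $S'$ as in Definition~\ref{def:nu}. By Theorem~\ref{thm:point}, we can couple these, independently of the later steps, so that $\PP(Y\ne Y')=O(n^{-b})$.

For a set $R$, let $\tau(R)$ be the first time $t\ge t_-$ by which each point of $R$ has been moved by one of $\pi_{t_-+1},\ldots,\pi_t$. Then $\tau=\tau(S)$ whenever $S\ne\emptyset$. Let $R\subseteq R'$ be fixed nonempty sets. By symmetry, the last point of $R'$ to be moved, with ties broken at random, is uniform on $R'$. Hence
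\[
\PP(\tau(R)\ne\tau(R'))\le|R'\setminus R|/|R'|.
\]
We apply this to $S\subseteq\Fix(Y)$ and to $S'\subseteq\Fix(Y')$. In both cases the set difference has expected size at most $1$, and the smaller set has size at least $\gamma_{t_-}/2$ with probability $1-O(n^{-b})$. For $S$ this is Lemma~\ref{lem:fix}, and for $S'$ it follows from the definition. Put $\tau':=\tau(S')$ and $W:=\pi_{\tau'}\cdots\pi_{t_-+1}$. We conclude that $(\tau,X_\tau)=(\tau',WY')$ with probability $1-O(n^{-b})$.

Given $S'$, $\tau'$ and $W$, the permutation $WY'$ is uniform among the elements of $\Omega_{\tau'}$ that agree with $W$ on $S'$. It thus suffices to show that, on average over $(S',\tau')$, the conditional law of $W|_{S'}$ is within $O(n^{-b})$ of that of a uniform injection $S'\to[n]$. Given $(S',\tau')$, the law of $W$ is invariant under conjugation by $\Sym_{[n]\setminus S'}$. If we also condition on $W(S')\cap S'=\emptyset$, then $W|_{S'}$ is a uniform injection into $[n]\setminus S'$. This is within $J^2/n$ of a uniform injection into $[n]$.

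Finally, by time $\tau'$ every card of $S'$ has been moved. So if $W(S')\cap S'\ne\emptyset$, then either $\tau'>t_+$, or some step in $(t_-,t_+]$ moves one of these cards to a new position in $S'$. The probability of this is at most
\[
\E|S'|\,\frac{\gamma_{t_+}}{\gamma_{t_-}}+\frac{J^2}{n-1}\sum_{t_-<i\le t_+}(1-p_i)
\le n^{-b}+\frac{J^2}{n-1}\log\frac{\gamma_{t_-}}{\gamma_{t_+}}=O(n^{-b}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sst}}

We prove the theorem for every admissible sequence with $\gamma_t\to0$. The construction is that of Aldous-Diaconis \cite{AD87}, with a priority given to paths on which the last card has just been touched. Put $\epsilon:=n^{-b/2}$ and
\[
q_t:=\begin{cases}(\PP(\tau\le t)-\epsilon)_+,&t\le t_+,\\ 1-\sep(t),&t>t_+.\end{cases}
\]
By Proposition~\ref{prop:sep}, we have $q_t\le1-\sep(t)$ for all $t$. The sequence $q_t$ is therefore nondecreasing, and $q_0=0$. The same proposition lets us cut the walk into infinitely many blocks, each with law at least half of the uniform measure on its coset. After $i$ such blocks the separation is at most $2^{-i}$, so $q_t\to1$. Put $r_t:=q_t-q_{t-1}$.

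We define $T\ge1$ inductively so that $\PP(T=t,X_t=\sigma)=r_tU_t(\sigma)$. If this holds at all times before $t$, then $\PP(T<t,X_t=\sigma)=q_{t-1}U_t(\sigma)$, since a step maps $U_{s}$ to $U_{s+1}$. Hence
\[
\PP(T\ge t,X_t=\sigma)\ge(1-\sep(t)-q_{t-1})U_t(\sigma)\ge r_tU_t(\sigma).
\]
Using an independent coin, we stop exactly the mass $r_tU_t(\sigma)$ on the event $\{T\ge t,X_t=\sigma\}$. We take as much of it as possible from $\{\tau=t\}$, then as much as possible from $\{\tau<t\}$, and the rest from $\{\tau>t\}$. This defines a strong stationary time.

We first bound the probability of stopping early. Let $t\le t_+$ with $r_t>0$, and set
\[
H_t:=\{\sigma\in\Omega_t:\PP(\tau\le t,X_t=\sigma)<q_tU_t(\sigma)\}.
\]
By the Markov property, $\sum_\sigma|\PP(\tau\le t,X_t=\sigma)-\PP(\tau\le t)U_t(\sigma)|\le\Delta$. As $q_t=\PP(\tau\le t)-\epsilon$, this gives $U_t(H_t)\le\Delta/\epsilon$. For $\sigma\in\Omega_t\setminus H_t$, we have
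\[
\PP(T\ge t,\tau\le t,X_t=\sigma)\ge(q_t-q_{t-1})U_t(\sigma),
\]
so no mass is taken from $\{\tau>t\}$. Thus $\PP(T=t<\tau)\le r_t\Delta/\epsilon$, and summing gives
\begin{equation}\label{eq:early}
\PP(T<\tau,\ T\le t_+)\le\Delta/\epsilon .
\end{equation}

Next, for $t\le t_+$ we have $r_t\le\PP(\tau=t)$, and the priority rule gives
\[
\PP(T=\tau=t)=\sum_\sigma\min\bigl\{r_tU_t(\sigma),\ \PP(\tau=t,T\ge t,X_t=\sigma)\bigr\}\ge r_t-\Delta_t-\PP(T<\tau=t).
\]
Sum over $t\le t_+$, and use \eqref{eq:early}, Proposition~\ref{prop:joint} and $\PP(\tau>t_+)\le n^{-b}$. We obtain
\[
\PP(T=\tau)\ge q_{t_+}-\Delta-\Delta/\epsilon\ge1-O(n^{-b/2}).\tag*{\qed}
\]

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Condition on the classes of the steps. They form an admissible sequence with $\gamma_t\to0$ almost surely, and they determine the sign of $X_t$. Averaging the estimate for $1-\sep(t)$ in Proposition~\ref{prop:sep} gives the lower bound on the minimum. The minimum is at most the average over $\mathcal D\cap\Omega$, so averaging the estimate for $\PP(X_t\in\mathcal D)$ gives the upper bound.

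The stopping rule constructed above depends at time $t$ only on the first $t$ steps and their classes. It therefore defines a randomized stopping time for the walk driven by the class measure, and this time has the stated properties.
\end{proof}

\section{Separation distance for large classes}\label{sec:large}

It remains to consider classes with fewer than $n^{1-b}$ fixed points. For these, known character estimates suffice once $t$ is a large constant. Write $\chi_\lambda$ and $d_\lambda$ for the irreducible character and the dimension indexed by $\lambda\vdash n$. We use the bound of Larsen-Shalev \cite{LS}, in the uniform form of \cite[Theorem 1.1]{OTT}: uniformly in $\lambda$ and $\pi$,
\begin{equation}\label{eq:char}
\frac{|\chi_\lambda(\pi)|}{d_\lambda}\le d_\lambda^{-(1/2+o(1))\log(n/f^*)/\log n},\qquad f^*:=\max(c_1(\pi),1).
\end{equation}
We also use the estimate $\sum_{\lambda\vdash n}d_\lambda^{-1}=2+O(1/n)$ of Liebeck-Shalev \cite{LiS}.

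\begin{proof}[Proof of Theorem~\ref{thm:sep}]
If $f\ge n^{1-b}$, the theorem is contained in Proposition~\ref{prop:sep}. Suppose that $f<n^{1-b}$, and let $t\ge t_0:=9/b$. By \eqref{eq:char}, an element $\pi$ of the class satisfies $|\chi_\lambda(\pi)|/d_\lambda\le d_\lambda^{-b/3}$ for all $\lambda$. For $\sigma\in\Omega_t$, Fourier inversion gives
\[
\frac{n!}2\,\PP(X_t=\sigma)=\frac12\sum_{\lambda\vdash n}d_\lambda\chi_\lambda(\sigma)\Bigl(\frac{\chi_\lambda(\pi)}{d_\lambda}\Bigr)^t
=1+O\Bigl(\sum_{d_\lambda>1}d_\lambda^{2-bt/3}\Bigr)=1+O(1/n).
\]
Thus $\sep(t)=O(1/n)$. Both $\PP(\tau>t)$ and $1-e^{-\gamma_t}$ are at most $\gamma_t\le n^{1-bt}\le1/n$, and the theorem follows.
\end{proof}

\end{document}
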